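# Approximation by SL(2,Z)-orbits from Dirichlet's theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

The group $\Gamma={\rm SL}(2,\mathbf Z)$ acts linearly on the column vectors of $\mathbf R^2$, which we write horizontally to save space. The *slope* of a non-zero point $\mathbf x=(x_1,x_2)$ is the ratio $x_1/x_2$, the value $1/0$ being counted as rational. A point $\mathbf x$ of irrational slope has a dense orbit, and one may ask how large $\gamma\in\Gamma$ has to be for $\gamma\mathbf x$ to come close to a prescribed point $\mathbf y$. We measure vectors and matrices by the largest absolute value of their entries, written $|\cdot|$.

Laurent and Nogueira [4] obtained the following planar counterpart of Minkowski's theorem on inhomogeneous approximation. Our purpose is to give it a short proof, whose only Diophantine ingredient is Dirichlet's theorem.

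**Theorem 1.** *Suppose that $\mathbf x\in\mathbf R^2$ has irrational slope, and let $\mathbf y\in\mathbf R^2$. In each of the following cases, the displayed inequality has infinitely many solutions $\gamma\in\Gamma$.*

(i) *For $\mathbf y=\mathbf 0$:*
$$|\gamma\mathbf x|\le \frac{|\mathbf x|}{|\gamma|}.\tag{1.1}$$

(ii) *For $\mathbf y\ne\mathbf 0$ of rational slope $a/b$:*
$$|\gamma\mathbf x-\mathbf y|\le \frac{2\sqrt2\,\max(|a|,|b|)\,|\mathbf x|^{1/2}|\mathbf y|^{1/2}}{|\gamma|^{1/2}}.\tag{1.2}$$

(iii) *For $\mathbf y$ of irrational slope:*
$$|\gamma\mathbf x-\mathbf y|\le \frac{4\,|\mathbf x|^{1/3}|\mathbf y|^{2/3}}{|\gamma|^{1/3}}.\tag{1.3}$$

This is Theorem 1 of [4], with the constants $2\sqrt3$ and $7\sqrt5$ lowered to $2\sqrt2$ and $4$. The same method gives the second theorem of [4], which concerns the following exponents.

**Definition.** For an irrational number $\alpha$, let $\omega(\alpha)\in[1,+\infty]$ be the supremum of the $\omega$ such that $|v\alpha-u|\le v^{-\omega}$ for infinitely many pairs of integers $(u,v)$ with $v\ge1$.

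**Definition.** Let $\mu(\mathbf x,\mathbf y)$ be the supremum of the $\mu$ such that $|\gamma\mathbf x-\mathbf y|\le|\gamma|^{-\mu}$ for infinitely many $\gamma\in\Gamma$. Let $\hat\mu(\mathbf x,\mathbf y)$ be the supremum of the $\mu$ such that the system $|\gamma|\le T$, $|\gamma\mathbf x-\mathbf y|\le T^{-\mu}$ is solvable in $\Gamma$ for every large $T$.

**Theorem 2.** *Suppose that $\mathbf x$ has irrational slope $\xi$.*

(i) *At the origin, $\mu(\mathbf x,\mathbf 0)=1$ and $\hat\mu(\mathbf x,\mathbf 0)=1/\omega(\xi)$.*

(ii) *If $\mathbf y\neq\mathbf 0$ has rational slope, then*
$$\mu(\mathbf x,\mathbf y)=\frac{\omega(\xi)}{\omega(\xi)+1}\quad\text{and}\quad\hat\mu(\mathbf x,\mathbf y)=\frac1{\omega(\xi)+1}.$$

(iii) *If $\mathbf y$ has irrational slope $\eta$, then*
$$\mu(\mathbf x,\mathbf y)\ge\frac13\quad\text{and}\quad\hat\mu(\mathbf x,\mathbf y)\ge\frac{\omega(\eta)+1}{(2\omega(\eta)+1)(\omega(\xi)+1)}.$$

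When $\omega(\xi)$ or $\omega(\eta)$ is infinite, these expressions stand for their limits. In [4] the last denominator has $2\omega(\xi)$ in place of $\omega(\xi)+1$, so the present bound is stronger whenever $1<\omega(\xi)<\infty$.

The proof in [4] estimates products $NU^\ell M$, where $U$ is unipotent and $M$, $N$ are built from the continued fractions of the two slopes. Singhal [7] carried this method over to some lattices in ${\rm SL}(2,\mathbf C)$, and Bugeaud, Singhal and Zhang [1] proved analogues over fields of power series. The analytic approaches do not yield Theorem 1. Maucourant and Weiss [5] obtain the exponent $1/144$ from effective equidistribution. Moshchevitin [6] obtains any exponent below $1/7$ for the related problem on horocycles, using Kloosterman sums. Kelmer [3] reaches $1/3$, but only for almost every $\mathbf x$.

Two ideas below are taken from [4]: moving along a rational direction with a unipotent matrix, and matching the approximations to the two slopes by a cube, as in formula (5.1) there. Our approximants belong to the same families as theirs. The simplification comes from two observations.

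First, there is no need to factorize $\gamma$. We only require it to send one primitive vector $\mathbf p$ to another one $\mathbf a$, and we read off its entries from its values on the basis $\mathbf x,\mathbf p$. One lemma then replaces Lemmas 2 to 5 of [4] and covers all three cases of Theorem 1. Continued fractions, distinctions of parity and lower bounds for $|\gamma|$ are no longer needed.

Second, assertion (iii) is proved in [4] by two different choices of parameters, one for $\omega(\xi)<3$ and one for $\omega(\xi)>2$. We bound the distance and the norm in terms of one common quantity, which cancels. A single choice then works for every $\xi$, and irrationality measures play no part in the proof of Theorem 1.

Section 2 recalls Dirichlet's theorem, Section 3 contains the lemma, and Theorem 1 is deduced in Section 4. Sections 5 and 6 serve only for Theorem 2. The constants implied by $\ll$ and $\gg$ may depend on $\mathbf x$, $\mathbf y$ and any exponents that have been fixed.

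## 2. Best approximations

Let $\alpha$ be irrational with $|\alpha|<1$, and let $Q\ge1$ be real. The *best approximation of order $Q$* to $\alpha$ is the integer vector $(p,q)$ which minimizes $|q\alpha-p|$ subject to $1\le q\le Q$. It is unique because $\alpha$ is irrational. By minimality it is primitive, that is, $\gcd(p,q)=1$. Since $p$ is the integer nearest to $q\alpha$, we have $|p|\le q$ and $p\alpha\ge0$. Dirichlet's theorem [2, Chapter I] states that
$$|q\alpha-p|\le \frac1Q\le\frac1q.\tag{2.1}$$

We call $q$ a *best denominator* of $\alpha$. By its definition $q$ is a non-decreasing function of $Q$, and by (2.1) it tends to infinity with $Q$. A best denominator $s$ already occurs at order $s$. Hence every best approximation of order at least $s$ has denominator at least $s$.

## 3. Construction of approximants

Multiplication by the quarter turn $J\in\Gamma$ preserves the norms of vectors and matrices. It changes a slope $\alpha$ into $-1/\alpha$, which affects neither $\omega(\alpha)$ nor, for $\alpha=a/b$, the number $\max(|a|,|b|)$. We may therefore replace $\mathbf x$ by $J\mathbf x$, or $\mathbf y$ by $J\mathbf y$. Both theorems are also unchanged when $\mathbf x$ and $\mathbf y$ are multiplied by the same non-zero scalar. Accordingly, we assume from now on that
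$$\mathbf x=(\xi,1),\qquad|\xi|<1,\qquad |y_1|\le|y_2|,$$
and we put $\lambda=|\mathbf y|=|y_2|$.

**Lemma 1.** *Let $\mathbf p=(p,q)$ and $\mathbf a=(a,b)$ be primitive integer vectors with $|p|\le q$ and $|a|\le b$, and put $\epsilon=q\xi-p$. There is a matrix $\gamma\in\Gamma$ such that the point $\mathbf z=\gamma\mathbf x$ satisfies*
$$bz_1-az_2=\epsilon,\qquad 0<z_2-y_2\le b|\epsilon|,\tag{3.1}$$
*and such that the two columns of $\epsilon\gamma$ are*
$$q\mathbf z-\mathbf a\quad\text{and}\quad\xi\mathbf a-p\mathbf z.\tag{3.2}$$
*Consequently,*
$$0<|\gamma\mathbf x-\mathbf y|\le2b|\epsilon|+\frac{|by_1-ay_2|}{b}\qquad\text{and}\qquad|\gamma|\le\frac{q|\gamma\mathbf x|+b}{|\epsilon|}.\tag{3.3}$$

**Proof.** By Bézout's identity, $\Gamma$ acts transitively on primitive vectors. Choose $\gamma\in\Gamma$ with $\gamma\mathbf p=\mathbf a$. Then
$$bz_1-az_2=\det(\gamma\mathbf x,\gamma\mathbf p)=\det(\mathbf x,\mathbf p)=\epsilon\neq0.$$
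The unipotent map $\mathbf w\mapsto\mathbf w+\det(\mathbf w,\mathbf a)\,\mathbf a$ belongs to $\Gamma$ and fixes $\mathbf a$. Multiplying $\gamma$ on the left by its $\ell$-th power preserves the relation $\gamma\mathbf p=\mathbf a$ and adds $\ell\epsilon b$ to $z_2$. A suitable $\ell\in\mathbf Z$ gives (3.1).

To get (3.2), apply $\gamma$ to the identities
$$(\epsilon,0)=q\mathbf x-\mathbf p,\qquad(0,\epsilon)=\xi\mathbf p-p\mathbf x.$$
The bound for $|\gamma|$ follows at once. The bounds for the distance follow from (3.1), since
$$b(z_1-y_1)=a(z_2-y_2)+\epsilon-(by_1-ay_2).\qquad\square$$

## 4. Proof of Theorem 1

We apply Lemma 1, taking for $\mathbf p$ the best approximation to $\xi$ of some large order $Q$. In each case the distance $|\gamma\mathbf x-\mathbf y|$ will tend to $0$ as $Q$ grows. By (3.3) it never vanishes, so infinitely many distinct matrices are obtained.

### 4.1. The origin

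Take $\mathbf a=(0,1)$. By (3.1) and (3.2), we have $z_1=\epsilon$, $0<z_2\le|\epsilon|$ and
$$\epsilon\gamma=\begin{pmatrix}q\epsilon&-p\epsilon\\ qz_2-1&\xi-pz_2\end{pmatrix}.$$
Recall that $|p\epsilon|\le q|\epsilon|\le1$ and $p\xi\ge0$. Each lower entry is thus a difference of two numbers lying both in $[0,1]$ or both in $[-1,0]$. All four entries have absolute value at most $1$, so
$$|\gamma\mathbf x|=|\epsilon|\quad\text{and}\quad|\gamma|\le1/|\epsilon|.\tag{4.1}$$
This proves (1.1).

### 4.2. Rational slopes

We may suppose that the slope $a/b$ is in lowest terms, with $|a|\le b$. Take $\mathbf a=(a,b)$, so that $by_1-ay_2=0$. As $Q$ tends to infinity, so does $q$, while $|\gamma\mathbf x|$ tends to $\lambda$ by (3.3). For large $Q$, the bounds (3.3) therefore give
$$|\gamma\mathbf x-\mathbf y|\le2b|\epsilon|\quad\text{and}\quad|\gamma|\le2\lambda q/|\epsilon|.\tag{4.2}$$
Since $q|\epsilon|\le1$, we find $|\gamma\mathbf x-\mathbf y|^2|\gamma|\le8b^2\lambda$, which is (1.2).

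### 4.3. Irrational slopes

Let $s$ be a large best denominator of $\eta=y_1/y_2$, and take $Q=s^3/\lambda$. Define $B$ by $|\epsilon|=\lambda/B^3$. Then $B\ge s$ by (2.1). Let $\mathbf a=(a,b)$ be the best approximation of order $B$ to $\eta$. By Section 2,
$$s\le b\le B,\qquad|b\eta-a|\le1/B,\qquad q\le b^3/\lambda.$$
The first part of (3.3) gives
$$|\gamma\mathbf x-\mathbf y|\le\frac{2\lambda b}{B^3}+\frac{\lambda}{bB}\le\frac{3\lambda}{bB}.$$
In particular $|\gamma\mathbf x|$ tends to $\lambda$ as $s$ tends to infinity, so that $q|\gamma\mathbf x|+b\le2b^3$ for large $s$. The second part of (3.3) now gives
$$|\gamma|\le\frac{2(bB)^3}{\lambda}.$$
Hence $|\gamma\mathbf x-\mathbf y|^3|\gamma|\le54\lambda^2$. As $54<4^3$, this proves (1.3), and Theorem 1 follows. $\square$

## 5. Lower bounds for the exponents

We turn to Theorem 2. Let $(p,q)$ be the best approximation of order $Q$ to $\alpha$. If $\omega>\omega(\alpha)$, then $|q\alpha-p|\ge q^{-\omega}$ for all large $Q$. Together with (2.1), this yields
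$$|q\alpha-p|\ge Q^{-\omega}\quad\text{and}\quad q\ge Q^{1/\omega}.\tag{5.1}$$
The second inequality also holds trivially for $\omega=\infty$. If instead $0<\omega<\omega(\alpha)$, there are arbitrarily large $Q$ for which
$$|q\alpha-p|\le q^{-\omega}.\tag{5.2}$$
Indeed, it suffices to take $Q=v$, where $|v\alpha-u|\le v^{-\omega}$.

From here on, $\mathbf p=(p,q)$ is again the best approximation of order $Q$ to $\xi$, and $\epsilon=q\xi-p$.

### 5.1. The exponent $\mu$

Theorem 1 gives the lower bounds for $\mu$ in (i) and (iii). In case (ii), let $0<\omega<\omega(\xi)$ and choose $Q$ as in (5.2). By (4.2), infinitely many $\gamma$ satisfy
$$|\gamma|\ll|\epsilon|^{-1-1/\omega}\quad\text{and}\quad|\gamma\mathbf x-\mathbf y|\ll|\epsilon|\ll|\gamma|^{-\omega/(\omega+1)}.$$
We conclude by letting $\omega$ increase to $\omega(\xi)$.

### 5.2. The exponent $\hat\mu$

Since $\hat\mu\ge0$, we may suppose $\omega(\xi)$ finite. Fix a real number $\omega>\omega(\xi)$. For every large $Q$, formulas (2.1), (4.1), (4.2) and (5.1) provide a matrix $\gamma$ with
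$$|\gamma|\le Q^{\omega},\qquad|\gamma\mathbf x|\le Q^{-1}\qquad\text{in case (i)},$$
$$|\gamma|\ll Q^{\omega+1},\qquad|\gamma\mathbf x-\mathbf y|\ll Q^{-1}\qquad\text{in case (ii)}.$$

In case (iii), fix $\omega'>\omega(\eta)$, or $\omega'=\infty$ if $\omega(\eta)=\infty$, and put $\tau=1/(2+1/\omega')$. Let $\mathbf a$ be the best approximation of order $Q^\tau$ to $\eta$. For large $Q$ we have $Q^{\tau/\omega'}\le b\le Q^\tau$ by (5.1), and Lemma 1 gives
$$|\gamma\mathbf x-\mathbf y|\le2Q^{\tau-1}+\lambda Q^{-\tau-\tau/\omega'}=(2+\lambda)Q^{\tau-1},\qquad|\gamma|\ll Q^{\omega+1}.$$

Given a large $T$, choose $Q$ so that the upper bound for $|\gamma|$ equals $T$. In the three cases, $\hat\mu(\mathbf x,\mathbf y)$ is then at least
$$\frac1\omega,\qquad\frac1{\omega+1},\qquad\frac{1-\tau}{\omega+1}=\frac{\omega'+1}{(2\omega'+1)(\omega+1)}$$
respectively. It remains to let $\omega$ and $\omega'$ decrease to $\omega(\xi)$ and $\omega(\eta)$.

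## 6. Upper bounds for the exponents

Now let $\gamma$ be an arbitrary element of $\Gamma$. Applying it to the identity $(\epsilon,0)=q\mathbf x-\mathbf p$ shows that the primitive vector $\gamma\mathbf p$ satisfies
$$|\gamma\mathbf p-q\,\gamma\mathbf x|\le|\epsilon||\gamma|.\tag{6.1}$$

### 6.1. The origin

If $\mathbf v$ is the first column of $\gamma$, then $1=\det(\mathbf v,\gamma\mathbf x)\le2|\gamma||\gamma\mathbf x|$. Hence $\mu(\mathbf x,\mathbf 0)\le1$.

Next let $0<\omega<\omega(\xi)$, choose $Q$ as in (5.2), and put $T=1/(2|\epsilon|)$. Since $|\gamma\mathbf p|\ge1$, it follows from (6.1) that
$$|\gamma\mathbf x|\ge\frac1{2q}\gg T^{-1/\omega}\qquad\text{whenever }|\gamma|\le T.$$
As $T$ takes arbitrarily large values, $\hat\mu(\mathbf x,\mathbf 0)\le1/\omega$. Letting $\omega$ increase to $\omega(\xi)$ finishes the proof of (i).

### 6.2. Rational slopes

Let $\mathbf a=(a,b)$ be as in Section 4.2, so that $\mathbf y=\pm(\lambda/b)\mathbf a$. The next statement is essentially Theorem 4 of [4]. We prove it by estimating one determinant.

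**Lemma 2.** *Suppose that $\lambda q\ge12b$. Every $\gamma\in\Gamma$ with $|\gamma|\le\lambda q/(4|\epsilon|)$ satisfies*
$$|\gamma\mathbf x-\mathbf y|\ge\frac1{4bq}.$$

**Proof.** Put $\mathbf w=\gamma\mathbf p$ and $d=|\gamma\mathbf x-\mathbf y|$, and suppose that $d<1/(4bq)$. By (6.1),
$$|\mathbf w-q\mathbf y|\le qd+\lambda q/4\le\lambda q/2,$$
so that $b<|\mathbf w|\le3\lambda q/2$. Being primitive and longer than $\mathbf a$, the vector $\mathbf w$ is not parallel to $\mathbf a$. Thus $|\det(\mathbf a,\mathbf w)|\ge1$. Since $\det(\gamma\mathbf x,\mathbf w)=\epsilon$ and $|\epsilon|\le1/q$, we reach the contradiction
$$\frac\lambda b\le|\det(\mathbf y,\mathbf w)|\le|\epsilon|+2d|\mathbf w|\le\frac{\lambda}{12b}+\frac{3\lambda}{4b}<\frac\lambda b.\qquad\square$$

Fix $\omega>\omega(\xi)$, or $\omega=\infty$ if $\omega(\xi)=\infty$. Given $\gamma$ of large norm, define $Q$ by $|\gamma|=\lambda Q^{1+1/\omega}/4$. By (2.1) and (5.1) we have $q/|\epsilon|\ge Q^{1+1/\omega}$, so Lemma 2 applies and gives
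$$|\gamma\mathbf x-\mathbf y|\ge\frac1{4bQ}\gg|\gamma|^{-1/(1+1/\omega)}.$$
Letting $\omega$ decrease to $\omega(\xi)$, we get $\mu(\mathbf x,\mathbf y)\le\omega(\xi)/(\omega(\xi)+1)$.

Finally let $0<\omega<\omega(\xi)$, choose a large $Q$ as in (5.2), and put $T=\lambda q/(4|\epsilon|)$. Then $T\gg q^{\omega+1}$, and Lemma 2 gives
$$|\gamma\mathbf x-\mathbf y|\gg T^{-1/(\omega+1)}\qquad\text{whenever }|\gamma|\le T.$$
Here again $T$ takes arbitrarily large values. Letting $\omega$ increase to $\omega(\xi)$, we get $\hat\mu(\mathbf x,\mathbf y)\le1/(\omega(\xi)+1)$. This completes the proof of Theorem 2. $\square$
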